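\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\SG{\mathscr{G}}
\newcommand\SH{\mathscr{H}}
\newcommand\e{\varepsilon}
\newcommand\n{\nabla}
\newcommand\D{\Delta}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The Navier-Stokes variational principle by a commutator]{The variational principle for Navier-Stokes diffusions on manifolds: a proof by a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arnaudon and Cruzeiro that an incompressible Brownian flow on a compact Riemannian manifold is critical for the kinetic energy exactly when its drift solves the Navier-Stokes equation. We vary the generator of the flow. Its variation is a commutator, which Bochner's formula evaluates.
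\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

Arnold (\cite{Arnold}) showed that the particle paths of an ideal fluid make the kinetic energy stationary among volume preserving motions. For a viscous fluid one can keep this functional, provided that the particles diffuse and their velocity is replaced by their drift. The idea goes back to \cite{NYZ} and \cite{Yasue}. Cipriano and Cruzeiro (\cite{CC}) carried it out for flows on the two-dimensional torus, and Arnaudon and Cruzeiro (\cite[Theorem 2.2]{AC}) for flows on compact Riemannian manifolds.

The proof in \cite{AC} applies It\^o's formula for maps between manifolds, linearizes the tension field, and then integrates by parts stochastically, using two connections on the tangent bundle. The simplest earlier proof we know on a general manifold is that of Arnaudon, Cruzeiro and Fang (\cite[Theorem 2.10]{ACF}). It drops the last stage. It still uses It\^o's formula for maps, and most of its length goes into differentiating the three resulting terms covariantly along the variation, one of them being the second fundamental form of the perturbing map.

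We replace that computation by the following observation. Moving a diffusion by a diffeomorphism conjugates its generator $L$. Moving it infinitesimally along a vector field $v$ therefore changes $L$ by the commutator $[L,v]$, and changes the drift by the first order part of $[L,v]$. As a result It\^o's formula is applied only to real functions, the derivative along the variation is an ordinary derivative at a fixed point of $M$, and the one fact needed about curvature is Bochner's formula. Section~\ref{S2} contains this proof. Section~\ref{S3} extends it in a few lines to the more general processes of \cite{ACF}, and Section~\ref{S4} explains two conventions in the statement by examples.

The ingredients are classical. Treating a generator as a second order tangent vector, from which a connection extracts a drift, is the point of view of Schwartz and Meyer (see \cite{Emery}, and \cite{HZ} for images of generators under maps). The commutator of the Laplacian with a vector field belongs to the calculus of Bochner and Yano (\cite{Yano}). The closest argument in spirit is the stochastic Euler-Poincar\'e reduction of Arnaudon, Chen and Cruzeiro (\cite{ACC}), which also differentiates the drift in a fixed vector space. There one transports each of the vector fields driving a stochastic differential equation on a group, and the application to fluids is worked out on the torus. We transport only the generator, so no such vector fields are needed.

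\medskip
Throughout, $(M,\mathbf g)$ is a compact Riemannian manifold without boundary, with volume element $dx$, Levi-Civita connection $\n$ and Christoffel symbols $\Gamma^i_{jk}$. Vector fields act on functions by $vf=\langle v,\n f\rangle$. The trace of $\n^2$ is written $\D$ on functions and $\D^h$ on vector fields. Bochner's formula, which is the trace of the Ricci identity for $\n f$, reads
\begin{equation}\label{bochner}
\D^h\n f=\n\D f+\Ric^\sharp(\n f).
\end{equation}
The viscosity operator is
\begin{equation}\label{box}
\square v=\D^hv+\Ric^\sharp(v).
\end{equation}
It is symmetric in $L^2$, since both of its terms are. On divergence-free fields it is the deformation Laplacian of Ebin and Marsden (\cite{EM}).

The drift $DY_t$ of a continuous semimartingale $Y$ in $M$ is defined, when it exists, by requiring $DY_t\,dt$ to be the finite variation part of the It\^o differential
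\begin{equation}\label{ito}
\Big(dY^i_t+\frac12\Gamma^i_{jk}(Y_t)\,d[Y^j,Y^k]_t\Big)\partial_i .
\end{equation}
It can be read off a generator as follows. Let $P=p^i\partial_i+p^{jk}\partial_j\partial_k$, with $p^{jk}=p^{kj}$, be a differential operator on $M$ without constant term, possibly depending on time. Since $(\n^2f)_{jk}=\partial_j\partial_kf-\Gamma^i_{jk}\partial_if$, we have
\begin{equation}\label{split}
Pf=bf+p^{jk}(\n^2f)_{jk},\qquad b^i=p^i+\Gamma^i_{jk}p^{jk}.
\end{equation}
We call the vector field $b$ the \emph{first order part} of $P$. It is linear in $P$, and it is characterized by $Pf(x)=bf(x)$ for all $f$ whose Hessian vanishes at $x$. Writing $\simeq$ for equality modulo differentials of local martingales, we have
\begin{equation}\label{read}
df(Y_t)\simeq P_tf(Y_t)\,dt\ \text{ for all }f\in C^\infty(M)
\quad\Longrightarrow\quad DY_t=b_t(Y_t).
\end{equation}
Indeed, while $Y$ stays in a chart, the choices $f=x^i$ and $f=x^jx^k$ give $dY^i\simeq p^i\,dt$ and $d[Y^j,Y^k]=2p^{jk}\,dt$, and we insert these in \eqref{ito}.

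Let $u$ be a time-dependent vector field and $\nu>0$. As in \cite{AC}, an \emph{incompressible Brownian flow with speed $\nu$ and drift $u$} is a flow $g_t=g_u(t)$, $t\in[0,T]$, of random volume preserving homeomorphisms of $M$, with $g_0=\id$, whose trajectories are continuous semimartingales satisfying
\[
dg_t(x)\otimes dg_t(x)=2\nu\,\mathbf g^{-1}(g_t(x))\,dt,\qquad Dg_t(x)=u(t,g_t(x)).
\]
The covariance between different trajectories is arbitrary. By It\^o's formula, for real functions $F$ of class $C^1$ in time and $C^2$ in space,
\begin{equation}\label{gen}
dF(t,g_t(x))\simeq LF(t,g_t(x))\,dt,\qquad L=\partial_t+u+\nu\D .
\end{equation}
The action of any family $g$ of semimartingales indexed by $M$ and having a drift is
\[
S(g)=\frac12\,\EE\int_0^T\!\!\int_M|Dg_t(x)|^2\,dx\,dt .
\]

\section{The variational principle}\label{S2}

Let $\SG_V^\infty$ be the space of smooth divergence-free vector fields, and $\SH$ the space of all $v\in C^1([0,T],\SG_V^\infty)$ with $v_0=v_T=0$. To $v\in\SH$ we attach the volume preserving diffeomorphisms $e_t(v)$ which solve
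\begin{equation}\label{ode}
\frac{d}{dt}e_t(v)=\dot v_t\circ e_t(v),\qquad e_0(v)=\id .
\end{equation}

\begin{definition}\label{D}
The flow $g$ is a \emph{critical point} of $S$ if
\begin{equation}\label{crit}
\frac{d}{d\e}\Big|_{\e=0}S\big(e_\cdot(\e v)\circ g\big)=0\qquad\text{for all }v\in\SH .
\end{equation}
\end{definition}

This is the condition characterized in \cite{AC}. The definition given there also mentions a right derivative, which is then discarded by appeal to the invariance of $S$ under relabelling. Likewise \eqref{box} is the expression for $\square$ used in the computations of \cite{AC}. Section~\ref{S4} shows that both conventions are necessary for the theorem to hold.

\begin{thm}[Arnaudon and Cruzeiro]\label{T}
Let $u$ be a smooth vector field on $[0,T]\times M$ with $\dv u_t=0$ for all $t$, and let $g_u$ be an incompressible Brownian flow with speed $\nu>0$ and drift $u$. Then $g_u$ is a critical point of $S$ if and only if there is a function $p$ such that
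\begin{equation}\label{NS}
\partial_tu+\n_uu=\nu\,\square u-\n p .
\end{equation}
\end{thm}

\begin{proof}
Fix $v\in\SH$ and put $\phi^\e_t=e_t(\e v)$. This map is smooth in $(\e,x)$, and all its $(\e,x)$-derivatives are $C^1$ in $t$, which justifies the differentiations below. A prime denotes $\partial/\partial\e$ at $\e=0$. For $f\in C^\infty(M)$, equation \eqref{ode} gives $f\circ\phi^\e_t=f+\e\int_0^t(\dot v_sf)\circ\phi^\e_s\,ds$, so that $(f\circ\phi^\e_t)'=v_tf$.

\smallskip
\emph{The perturbed action.} Define $L^\e_t$ by
\begin{equation}\label{conj}
(L^\e_tf)\circ\phi^\e_t=L(f\circ\phi^\e_t),\qquad f\in C^\infty(M).
\end{equation}
By the chain rule this is a second order operator on $M$ without constant term. Let $b^\e_t$ be its first order part; thus $b^0=u$. By \eqref{gen} and \eqref{conj}, the process $Y_t=\phi^\e_t(g_t(x))$ satisfies $df(Y_t)\simeq L^\e_tf(Y_t)\,dt$, so $DY_t=b^\e_t(Y_t)$ by \eqref{read}. As $\phi^\e_t\circ g_t$ preserves volume,
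\begin{equation}\label{action}
S(\phi^\e\circ g)=\frac12\int_0^T\!\!\int_M|b^\e_t|^2\,dx\,dt .
\end{equation}

\smallskip
\emph{The commutator.} Differentiating \eqref{conj} gives $L'f+v(Lf)=L(vf)$, that is,
\[
L'f=\dot vf+[u,v]f+\nu\big(\D\langle v,\n f\rangle-\langle v,\n\D f\rangle\big).
\]
By the Leibniz rule and \eqref{bochner},
\begin{equation}\label{comm}
\begin{split}
\D\langle v,\n f\rangle-\langle v,\n\D f\rangle
&=\langle\D^hv,\n f\rangle+2\langle\n v,\n^2f\rangle+\langle v,\Ric^\sharp(\n f)\rangle\\
&=\langle\square v,\n f\rangle+2\langle\n v,\n^2f\rangle .
\end{split}
\end{equation}
The Hessian term does not contribute to the first order part of $L'$. That part is $b'$, by the linearity of \eqref{split}. Hence
\begin{equation}\label{bprime}
b'=\dot v+[u,v]+\nu\,\square v .
\end{equation}

\smallskip
\emph{Integration by parts.} Put $N=\partial_tu+\n_uu-\nu\,\square u$. From \eqref{action} and \eqref{bprime},
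\begin{equation}\label{first}
\begin{split}
S(\phi^\e\circ g)'&=\int_0^T\!\!\int_M\langle u,\ \dot v+\n_uv-\n_vu+\nu\,\square v\rangle\,dx\,dt\\
&=-\int_0^T\!\!\int_M\langle N,v\rangle\,dx\,dt .
\end{split}
\end{equation}
The four terms are handled, in order, by $v_0=v_T=0$, by $\dv u=0$, by $\int_M\langle u,\n_vu\rangle\,dx=\frac12\int_Mv(|u|^2)\,dx=0$, and by the symmetry of $\square$.

If $N=-\n p$, then \eqref{first} vanishes because $\dv v=0$. Conversely, suppose that \eqref{first} vanishes for all $v\in\SH$. Let $p_t$ be the solution of $\D p_t=-\dv N_t$ with mean zero on each component of $M$. Then $w=N+\n p$ is smooth and divergence-free. Taking $v=t(T-t)w$ gives $\int_0^T\!\int_Mt(T-t)|w|^2\,dx\,dt=0$. So $w=0$, which is \eqref{NS}.
\end{proof}

\section{Semimartingales with adapted drift}\label{S3}

The principle of \cite{ACF} allows a drift which is merely adapted and square integrable. It amounts to the first variation formula below, which we now deduce from \eqref{bprime}.

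Let $\phi^\e_t$ be any family of diffeomorphisms with the regularity used in Section~\ref{S2}, such that $\phi^0_t=\id$ and $(\phi^\e_t)'=v_t$. Nothing more was used to obtain \eqref{bprime}. Besides $e_t(\e v)$, this covers the choice made in \cite{ACF}, where $\phi^\e_t$ is the flow of $v_t$ at time $\e$.

\begin{prop}[Arnaudon, Cruzeiro and Fang]\label{P}
Let $g_t(x)$, $x\in M$, be a measurable family of continuous semimartingales with $dg_t(x)\otimes dg_t(x)=2\nu\,\mathbf g^{-1}(g_t(x))\,dt$ and with drift $U_t(x)=Dg_t(x)$. If $S(g)<\infty$, then
\[
\frac{d}{d\e}\Big|_{\e=0}S(\phi^\e\circ g)
=\EE\int_0^T\!\!\int_M\big\langle U_t,\ \n_{U_t}v_t+(\dot v_t+\nu\,\square v_t)(g_t)\big\rangle\,dx\,dt .
\]
\end{prop}

\begin{proof}
Let $c^\e$ be the field $b^\e$ of Section~\ref{S2} for $u=0$. Then $c^0=0$, and $c'=\dot v+\nu\,\square v$ by \eqref{bprime}. Put $Y_t=\phi^\e_t(g_t(x))$. In It\^o's formula for $(f\circ\phi^\e_t)(g_t(x))$, the drift $U_t$ adds only the first order term $\langle\n f(Y_t),T\phi^\e_t\,U_t\rangle\,dt$, where $T\phi^\e_t$ is the tangent map. The proof of \eqref{read} therefore gives
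\[
DY_t=T\phi^\e_t\,U_t+c^\e_t(Y_t).
\]
The derivative of the metric $(\phi^\e_t)^*\mathbf g$ at $\e=0$ is the Lie derivative of $\mathbf g$ along $v_t$, so $\frac12(|T\phi^\e_t\,U_t|^2)'=\langle U_t,\n_{U_t}v_t\rangle$. Since $c^0=0$, it follows that
\[
\tfrac12\big(|DY_t|^2\big)'=\langle U_t,\ \n_{U_t}v_t+c'_t(g_t)\rangle .
\]
For $|\e|\le1$, compactness bounds the $\e$-derivative of $|DY_t|^2$ by a constant times $1+|U_t|^2$. We may thus differentiate under the integrals and the expectation.
\end{proof}

\section{The two-dimensional torus and sphere}\label{S4}

The following examples are not needed for the proof. They concern the two conventions mentioned after Definition~\ref{D}.

\begin{example}
In \cite[Definition 2.1]{AC} criticality is phrased as equality of the left derivative \eqref{crit} with the right derivative, that of $S(g\circ e_\cdot(\e v))$. The action is invariant under a fixed relabelling of the particles, but $e_t(\e v)$ depends on time. If this dependence is allowed to contribute to the drift, the two derivatives can differ at a solution of \eqref{NS}.

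On $\TT=(\RR/2\pi\ZZ)^2$ let $w(\theta)=(\sin\theta_2,0)$. The field $u=e^{-\nu t}w$ solves \eqref{NS} with $p=0$. With $B$ a planar Brownian motion, the equation $dg_t=\sqrt{2\nu}\,dB_t+u(t,g_t)\,dt$ defines an incompressible Brownian flow which commutes with translations in $\theta_1$. Take $v=\chi(t)w$ with $\chi(t)=t(T-t)$. Then $e_t(\e v)=\id+\e\chi(t)w$, and so $g_t\circ e_t(\e v)=g_t+\e\chi(t)w$. Since $\EE[w(g_t(\theta))]=e^{-\nu t}w(\theta)$ and $\int_\TT|w|^2\,d\theta=2\pi^2$,
\[
\frac{d}{d\e}\Big|_{\e=0}S\big(g\circ e_\cdot(\e v)\big)
=2\pi^2\int_0^T\dot\chi\,e^{-2\nu t}\,dt
=4\pi^2\nu\int_0^T\chi\,e^{-2\nu t}\,dt>0 .
\]
The left derivative is zero by Theorem~\ref{T}. The right derivative must therefore be left out of the definition, as it is in \cite{ACF}.
\end{example}

\begin{example}
Besides \eqref{box}, the expression $dd^*+d^*d$ is also given for $\square$ in \cite{AC}. This is the operator $-\D^h+\Ric^\sharp$, and it cannot replace \eqref{box} in Theorem~\ref{T} with either sign.

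On the unit sphere of $\RR^3$ let $K_1,K_2,K_3$ generate the rotations about the coordinate axes, so that $\sum_iK_i^2=\D$. The Stratonovich equation
\[
dg_t=\sqrt{2\nu}\sum_{i=1}^3K_i(g_t)\circ dB^i_t+K_3(g_t)\,dt
\]
defines an incompressible Brownian flow with drift $u=K_3$. As a Killing field, $u$ satisfies $\n_uu=-\frac12\n|u|^2$ and commutes with $\D$, whence $\square u=0$ by \eqref{comm}. The flow is thus critical. However $(dd^*+d^*d)u=-\square u+2\Ric^\sharp(u)=2u$ is a nonzero divergence-free field, so it is not a gradient.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACC} M. Arnaudon, X. Chen and A. B. Cruzeiro, \emph{Stochastic Euler-Poincar\'e reduction}, J. Math. Phys. \textbf{55} (2014), 081507.

\bibitem{AC} M. Arnaudon and A. B. Cruzeiro, \emph{Lagrangian Navier-Stokes diffusions on manifolds: variational principle and stability}, Bull. Sci. Math. \textbf{136} (2012), 857--881. Our numbering and comments refer to the April 2010 version, arXiv:1004.2176.

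\bibitem{ACF} M. Arnaudon, A. B. Cruzeiro and S. Fang, \emph{Generalized stochastic Lagrangian paths for the Navier-Stokes equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), 1033--1060. Numbering as in arXiv:1509.03491.

\bibitem{Arnold} V. I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

\bibitem{CC} F. Cipriano and A. B. Cruzeiro, \emph{Navier-Stokes equation and diffusions on the group of homeomorphisms of the torus}, Comm. Math. Phys. \textbf{275} (2007), 255--269.

\bibitem{EM} D. G. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

\bibitem{Emery} M. \'Emery, \emph{Stochastic calculus in manifolds}, with an appendix by P.-A. Meyer, Universitext, Springer, 1989.

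\bibitem{HZ} Q. Huang and J.-C. Zambrini, \emph{From second-order differential geometry to stochastic geometric mechanics}, arXiv:2201.03706.

\bibitem{NYZ} T. Nakagomi, K. Yasue and J.-C. Zambrini, \emph{Stochastic variational derivations of the Navier-Stokes equation}, Lett. Math. Phys. \textbf{5} (1981), 545--552.

\bibitem{Yano} K. Yano, \emph{Integral formulas in Riemannian geometry}, Marcel Dekker, 1970.

\bibitem{Yasue} K. Yasue, \emph{A variational principle for the Navier-Stokes equation}, J. Funct. Anal. \textbf{51} (1983), 133--141.

\end{thebibliography}

\end{document}
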